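\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Y}{{\mathbb Y}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\sP}{{\mathsf P}}
\newcommand{\sH}{{\mathsf H}}
\newcommand{\bla}{\boldsymbol{\lambda}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\pair}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\block}[3]{\F\left(\begin{matrix}#1\\ #2\end{matrix}\,;\,#3\right)}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[$q$-Nekrasov functions and Lax pairs by residues]{On $q$-Nekrasov Functions and $q$-Difference Lax Pairs:\\ a Proof by Residues}
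\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nagoya showed that Fourier transforms of 5d Nekrasov functions with $q=t$, assumed convergent, solve a $q$-difference Lax pair of rank $N$. We give a short self-contained proof of this theorem and of the connection formula on which it rests. Writing $q$-conformal blocks as products over particles and holes, we identify the two sides of the connection formula with the residues of a single function. No contiguity relations are needed.
\end{abstract}

\subjclass[2020]{39A13, 33E17, 05A30}
\maketitle

\section{Introduction}

Gamayun, Iorgov and Lisovyy~\cite{GIL} found that the generic tau function of the sixth Painlev\'e equation is a Fourier series with $c=1$ Virasoro conformal blocks as coefficients. The AGT relation~\cite{AGT} turns this series into an explicit sum over partitions. Iorgov, Lisovyy and Teschner~\cite{ILT} explained the formula by solving the associated linear problem with blocks that contain a degenerate field, and their construction was carried over to rank $N$ in~\cite{GIL2}.

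For difference equations, Jimbo, Nagoya and Sakai~\cite{JNS} solved the Lax pair of the $q$-Painlev\'e~VI equation~\cite{JS} in the same way, with 5d Nekrasov functions at $q=t$ in the role of conformal blocks. Nagoya~\cite[Theorem~3.1]{Nagoya} extended this to any rank and any number of deformation parameters. Both papers assume that the series converge. More recently, tau functions have been constructed as Fredholm determinants for $q$-Painlev\'e~$\mathrm{III}_3$~\cite{Gavrylenko} and $q$-Painlev\'e~VI~\cite{DR}; in the latter case the exact relation to the series of~\cite{JNS} is left open.

The difficult step in~\cite{Nagoya} is a connection formula, \cite[Theorem~2.10]{Nagoya}, which moves the degenerate field past a generic one. It has to hold with the same matrix for all partitions on the neighbouring edges. For empty partitions it is the classical connection formula for ${}_N\phi_{N-1}$. The general case is reduced to this one, a column at a time, by three contiguity relations. These come from a list of six identities for Nekrasov factors taken from~\cite{JNS}, by a calculation that is omitted. The determinant of the connection matrix is then found by repeated use of the three-term theta identity.

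In this paper we prove the connection formula (Theorem~\ref{thm_connection}) and Nagoya's theorem (Theorem~\ref{thm_Lax}) without any of these steps. The second theorem keeps the convergence assumption of~\cite{Nagoya}, which we do not attempt to remove. We use only the definitions, the residue theorem and Liouville's theorem.

The idea is as follows. Together with its normalization, each vertex of a block is a product over pairs consisting of a hole on its left and a particle on its right. A degenerate vertex removes one particle. So one side of the connection formula is a sum over the holes of the left state, and the other is a sum over the particles of the right state. The quotient of the two summands involves all sites, occupied or not, and is therefore a quotient of theta functions that does not see the partitions. One contour integral then gives the formula for all partitions at once.

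Several ingredients have earlier sources. The infinite product for the Nekrasov factor is well known~\cite{NO,AK}; we include a proof. In the differential case the degenerate field was treated as a free fermion in~\cite{GM}, and Nekrasov sums were written in terms of particles and holes in~\cite{GL}. The contour integral is of the type used by Watson and Slater for $q$-hypergeometric series~\cite[Chapter~4]{GR}. The closest precedent that we know is the work of Jeong and Nekrasov~\cite[Section~4.1.2]{JN}, who continue 4d surface defect partition functions by a Barnes integral in the presence of bulk partitions. Our contribution is the particle--hole computation that makes such an argument short for $q$-conformal blocks, with all normalizations included. The passage from the connection formula to the Lax pair follows the scheme of~\cite{ILT,JNS,Nagoya}, with a shorter treatment of the determinant.

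Section~\ref{S2} rewrites the blocks and proves the connection formula. Section~\ref{S3} derives the Lax pair.

\medskip
\noindent\textbf{Notation.}
Fix $q$ with $0<|q|<1$ and a value of $\log q$. Put $\omega=2\pi\sqrt{-1}/\log q$ and $\Lambda=\Z+\omega\Z$. Every variable raised to a complex power carries a chosen logarithm, and $T_{q,x}$ adds $\log q$ to $\log x$. Let
\begin{gather*}
(a;q)_\infty=\prod_{j\ge0}(1-aq^j),\qquad (a;q,q)_\infty=\prod_{j,k\ge0}(1-aq^{j+k}),\\
\Theta_q(x)=(x;q)_\infty(q/x;q)_\infty(q;q)_\infty,\qquad \vartheta(u)=q^{u(u-1)/2}\Theta_q(q^u),\\
G_q(u)=\frac{(q^u;q,q)_\infty}{(q;q,q)_\infty}(q;q)_\infty^{u-1}(1-q)^{-(u-1)(u-2)/2}.
\end{gather*}
Then $G_q(1)=1$, and $G_q(\epsilon)\sim(1-q^\epsilon)/(1-q)$ as $\epsilon\to0$. The zeros of $\vartheta$ are simple and form the lattice $\Lambda$, and $\vartheta(u+1)=\vartheta(-u)=-\vartheta(u)$. Under $u\mapsto u+\omega$ the quotient $\vartheta(u+c)/\vartheta(u)$ is multiplied by $q^{\omega c}$.

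We write $\Y$ for the set of partitions, $\lambda'$ for the conjugate of $\lambda$, and $|\bla|$ for the total size of $\bla=(\lambda^{(1)},\dots,\lambda^{(N)})\in\Y^N$. The Nekrasov factor is
\[
N_{\lambda,\mu}(u)=\prod_{(i,j)\in\lambda}\big(1-q^{i+j-1-\lambda'_j-\mu_i}u\big)
\prod_{(i,j)\in\mu}\big(1-q^{\lambda_i+\mu'_j-i-j+1}u\big).
\]

\section{Particles and holes}\label{S2}

\subsection{$q$-conformal blocks}

A \emph{weight} is a vector $\sigma\in\C^N$ with $\sum_k\sigma^{(k)}=0$ and $\sigma^{(k)}-\sigma^{(k')}\notin\Lambda$ for $k\ne k'$. The last condition keeps the denominators below nonzero. Put
\[
\Delta_\sigma=\frac12\sum_k\big(\sigma^{(k)}\big)^2,\qquad h_i^{(k)}=\delta_{ik}-\frac1N,\qquad d=\Delta_{h_i}=\frac12-\frac1{2N},
\]
and
\[
\N(\theta;\sigma,\rho)=\frac{\prod_{k,k'}G_q(1+\sigma^{(k)}-\theta-\rho^{(k')})}
{\prod_{k<k'}G_q(1+\sigma^{(k)}-\sigma^{(k')})\,G_q(1-\rho^{(k)}+\rho^{(k')})}.
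\]
The following definition is that of~\cite{Nagoya}, with the vertices numbered from left to right.

\begin{Definition}
For $\theta_1,\dots,\theta_r\in\C$ and weights $\sigma_0,\dots,\sigma_r$, the $q$-conformal block is
\begin{multline*}
\block{\theta_1,\dots,\theta_r}{\sigma_0,\dots,\sigma_r}{x_1,\dots,x_r}
=\prod_{\ell=1}^r\N(\theta_\ell;\sigma_{\ell-1},\sigma_\ell)\,q^{N\theta_\ell\Delta_{\sigma_{\ell-1}}}
x_\ell^{\Delta_{\sigma_{\ell-1}}-\Delta_{N\theta_\ell h_1}-\Delta_{\sigma_\ell}}\\
\times\sum_{\bla_1,\dots,\bla_{r-1}\in\Y^N}\prod_{\ell=1}^{r-1}\Big(\frac{q^{N\theta_{\ell+1}}x_{\ell+1}}{x_\ell}\Big)^{|\bla_\ell|}
\frac{\prod_{\ell=1}^r\prod_{k,k'}N_{\lambda^{(k)}_{\ell-1},\lambda^{(k')}_\ell}\big(q^{\sigma^{(k)}_{\ell-1}-\theta_\ell-\sigma^{(k')}_\ell}\big)}
{\prod_{\ell=1}^{r-1}\prod_{k,k'}N_{\lambda^{(k)}_\ell,\lambda^{(k')}_\ell}\big(q^{\sigma^{(k)}_\ell-\sigma^{(k')}_\ell}\big)},
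\end{multline*}
where $\bla_0$ and $\bla_r$ are empty. We attach $(\theta_\ell,x_\ell)$ to the $\ell$-th vertex and $(\sigma_\ell,\bla_\ell)$ to the edge on its right. A \emph{degenerate} vertex has $\theta_\ell=1/N$ and $\sigma_{\ell-1}=\sigma_\ell-h_i$ for some $i$. It is defined by putting $\theta_\ell=1/N-\epsilon$, dividing by $G_q(\epsilon)$ and letting $\epsilon\to0$ in each term.
\end{Definition}

A partition $\lambda$ divides $\Z$ into its \emph{particles} $P(\lambda)=\{\lambda_i-i+1\}_{i\ge1}$ and its \emph{holes} $H(\lambda)=\{j-\lambda'_j\}_{j\ge1}$. The $j$-th hole is smaller than the $i$-th particle exactly when $(i,j)\in\lambda$.

\begin{Lemma}\label{lem_product}
For $\lambda,\mu\in\Y$ we have
\[
(qu;q,q)_\infty N_{\lambda,\mu}(u)=\prod_{v\in H(\lambda)}\prod_{p\in P(\mu)}(1-q^{v-p}u).
\]
\end{Lemma}

\begin{proof}
We may take $u$ generic. Put $f(n)=1-q^nu$, $l_i=\lambda_i-i+1$ and $m_i=\mu_i-i+1$. By definition,
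\[
N_{\lambda,\mu}(u)=\prod_{i\ge1}\bigg(\prod_{v\in H(\lambda),\,v<l_i}f(v-m_i)\prod_{v\in H(\mu),\,v<m_i}f(l_i-v)\bigg).
\]
Sort the integers above $l_i$ into holes and particles of $\lambda$, and those below $m_i$ into holes and particles of $\mu$. This gives two expressions for $\prod_{n\ge1}f(l_i-m_i+n)$:
\[
\prod_{v\in H(\lambda),\,v>l_i}f(v-m_i)\prod_{k<i}f(l_k-m_i)
=\prod_{v\in H(\mu),\,v<m_i}f(l_i-v)\prod_{k>i}f(l_i-m_k).
\]
Multiply these over $i\le L$, with $L$ large, and cancel $\prod_{k<i\le L}f(l_k-m_i)$. We get
\[
\prod_{i\le L}\prod_{v\in H(\lambda)}f(v-m_i)=N_{\lambda,\mu}(u)\prod_{i\le L}(q^{\lambda_i-i+L+1}u;q)_\infty .
\]
The last product tends to $(qu;q,q)_\infty$ as $L\to\infty$.
\end{proof}

A \emph{state} is a pair $\alpha=(\sigma,\bla)$ of a weight and an element of $\Y^N$. Its energy, particles and holes are
\[
E_\alpha=\Delta_\sigma+|\bla|,\qquad
P_\alpha=\bigcup_k\big(\sigma^{(k)}+P(\lambda^{(k)})\big),\qquad
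H_\alpha=\bigcup_k\big(\sigma^{(k)}+H(\lambda^{(k)})\big).
\]
We call $\sigma^{(k)}+\Z$ the $k$-th line of $\alpha$. Define the absolutely convergent products
\[
\pair\alpha\beta_\theta=\prod_{v\in H_\alpha}\prod_{p\in P_\beta}(1-q^{v-p-\theta}),\qquad
\sP_\alpha(u)=\prod_{p\in P_\alpha}(1-q^{u-p}),\qquad
\sH_\alpha(u)=\prod_{v\in H_\alpha}(1-q^{v-u}).
\]

\begin{Proposition}\label{prop_states}
With $\alpha_\ell=(\sigma_\ell,\bla_\ell)$, the block equals
\begin{equation}\label{eq_states}
c\prod_{\ell=1}^rx_\ell^{-\Delta_{N\theta_\ell h_1}}\sum_{\bla_1,\dots,\bla_{r-1}}
\frac{\prod_{\ell=1}^r(q^{N\theta_\ell}x_\ell)^{E_{\alpha_{\ell-1}}}x_\ell^{-E_{\alpha_\ell}}\pair{\alpha_{\ell-1}}{\alpha_\ell}_{\theta_\ell}}
{\prod_{\ell=1}^{r-1}\pair{\alpha_\ell}{\alpha_\ell}_0},
\end{equation}
where $c$ depends only on $\sigma_0$, $\sigma_r$ and the unordered list $\theta_1,\dots,\theta_r$. At a degenerate vertex, $c$ is multiplied by $1-q$ and the pairing is replaced by
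\[
\pair\alpha\beta'=\lim_{\epsilon\to0}\frac{\pair\alpha\beta_{1/N-\epsilon}}{1-q^\epsilon}.
\]
\end{Proposition}

\begin{proof}
Write $G_q(1+a)=e^{g(a)}(q^{1+a};q,q)_\infty$, where $g(a)=g_0+g_1a+g_2a^2$. Let $\alpha=(\sigma,\bla)$, $\beta=(\rho,\bmu)$ and $a_{kk'}=\sigma^{(k)}-\theta-\rho^{(k')}$. Since the components of a weight sum to zero, Lemma~\ref{lem_product} gives
\[
\prod_{k,k'}G_q(1+a_{kk'})N_{\lambda^{(k)},\mu^{(k')}}(q^{a_{kk'}})
=e^{N^2g(-\theta)+2Ng_2(\Delta_\sigma+\Delta_\rho)}\pair\alpha\beta_\theta .
\]
Apply this to each vertex. Apply it also to each inner edge, with $\alpha=\beta$ and $\theta=0$; the required factors $G_q$ come from the denominators of the two adjacent $\N$'s. For each inner edge, the terms $\Delta_{\sigma_\ell}$ in the exponentials cancel. The last statement follows from $G_q(\epsilon)\sim(1-q^\epsilon)/(1-q)$.
\end{proof}

The next lemma says that a degenerate vertex removes one particle.

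\begin{Lemma}\label{lem_degenerate}
Let $\alpha$ and $\beta$ have weights $\sigma-h_i$ and $\sigma$. Then $\pair\alpha\beta'=0$ unless
\begin{equation}\label{eq_removal}
P_\alpha-1/N=P_\beta\setminus\{p\}
\end{equation}
for a particle $p$ on the $i$-th line of $\beta$. In that case
\[
E_\alpha=E_\beta+d-p,\qquad
\pair\alpha\beta'=\pair\alpha\alpha_0\,\sH_\beta(p)=\pair\beta\beta_0\,\sP_\alpha(p+1/N).
\]
For fixed $\beta$, every particle $p$ on its $i$-th line occurs for exactly one $\alpha$. For fixed $\alpha$, every hole $p+1/N$ on its $i$-th line occurs for exactly one $\beta$.
\end{Lemma}

\begin{proof}
Put $P'=P_\alpha-1/N$. For large $L$, both $P_\beta$ and $P'$ contain $\sigma^{(k)}-L-\Z_{\ge0}$. On the rest of the line $\sigma^{(k)}+\Z$, they have $L$ and $L-\delta_{ik}$ points respectively. Conversely, any sets with this property come from unique partitions, which proves the last two statements.

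The factors of $\pair\alpha\beta_{1/N-\epsilon}$ that vanish at $\epsilon=0$ are all equal to $1-q^\epsilon$, and there is one for each point of $P_\beta\setminus P'$. By the count above there is at least one, and there is exactly one only in the case~\eqref{eq_removal}.

In that case $H_\alpha-1/N=H_\beta\cup\{p\}$. So $\pair\alpha\beta'$ is the product of $1-q^{v-p'}$ over the pairs $(v,p')\ne(p,p)$ in $(H_\beta\cup\{p\})\times P_\beta$. Separating the pairs with $p'=p$, or those with $v=p$, gives the two expressions for it.

Finally, let $\mu$ be the $i$-th partition of $\beta$ and $p=\sigma^{(i)}+\mu_n-n+1$. The $i$-th partition of $\alpha$ is $(\mu_1+1,\dots,\mu_{n-1}+1,\mu_{n+1},\dots)$, of size $|\mu|+\sigma^{(i)}-p$, and the other partitions are unchanged. Since $\Delta_{\sigma-h_i}=\Delta_\sigma-\sigma^{(i)}+d$, the formula for $E_\alpha$ follows.
\end{proof}

\begin{Lemma}\label{lem_theta}
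For every state $\alpha$ of weight $\sigma$,
\[
q^{E_\alpha}\sP_\alpha(u)\sH_\alpha(u)=(q;q)_\infty^{-N}q^{-Nu(u-1)/2}\prod_k\vartheta(u-\sigma^{(k)}).
\]
\end{Lemma}

\begin{proof}
For empty partitions, $\sP_\alpha(u)\sH_\alpha(u)=\prod_k\Theta_q(q^{u-\sigma^{(k)}})/(q;q)_\infty$, and the claim follows from the definition of $\vartheta$. Adding a box moves a particle from some $p$ to $p+1$. This raises $E_\alpha$ by $1$ and multiplies $\sP_\alpha\sH_\alpha$ by
\[
\frac{(1-q^{u-p-1})(1-q^{p-u})}{(1-q^{u-p})(1-q^{p+1-u})}=q^{-1}.\qedhere
\]
\end{proof}

\subsection{Connection problem}

For weights $\sigma,\rho$ and $\theta,w\in\C$, put $\eta=\theta+1/N$ and $\xi=w+N\theta$. The connection matrix is
\[
\B_{j,i}[\theta;\sigma,\rho\,|\,w]
=\frac{\vartheta(1-\eta+\sigma^{(i)}-\rho^{(j)}+\xi)}{\vartheta(\xi)}\,
\frac{\prod_{k\ne i}\vartheta(\eta-\sigma^{(k)}+\rho^{(j)})}{\prod_{k\ne j}\vartheta(\rho^{(j)}-\rho^{(k)})}.
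\]
Let $R=\{n\in\Z^N\mid\sum_kn^{(k)}=0\}$.

\begin{Lemma}\label{lem_B}
The matrix $\B$ is unchanged by $w\mapsto w+1$ and by translation of $\sigma$ or $\rho$ by an element of $R$. The function $\det\B\cdot\vartheta(\xi)/\vartheta(w)$ does not depend on $w$.
\end{Lemma}

\begin{proof}
The periodicities follow from $\vartheta(u+1)=-\vartheta(u)$. Since $\vartheta(1-u)=\vartheta(u)$, all columns of $\vartheta(\xi)\B$ agree at $\xi=0$. Subtracting the first column from the others, we see that $\vartheta(\xi)\det\B$ is regular there. Under $w\mapsto w+\omega$, each term of $\det\B$ is multiplied by $q^{\omega(N-N\eta)}=q^{-\omega N\theta}$. Hence $\det\B\cdot\vartheta(\xi)/\vartheta(w)$ is an elliptic function with at most one simple pole modulo $\Lambda$, so it is constant.
\end{proof}

\begin{Theorem}\label{thm_connection}
Let $t/x=q^w$, and let the dots stand for the same data on both sides. Then
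\begin{multline}\label{eq_connection}
\block{\dots,\frac1N,\theta,\dots}{\dots,\sigma,\sigma+h_i,\rho,\dots}{\dots,x,t,\dots}\\
=q^{N\theta^2/2-\theta/2}\Big(\frac tx\Big)^{\theta}\sum_{j=1}^N
\block{\dots,\theta,\frac1N,\dots}{\dots,\sigma,\rho-h_j,\rho,\dots}{\dots,t,x,\dots}\B_{j,i}[\theta;\sigma,\rho\,|\,w]
\end{multline}
in the following sense. Fix the partitions on all edges except the one between $x$ and $t$. The remaining series converge for $|q^{N\theta}t/x|<1$ on the left and for $|qx/t|<1$ on the right. They continue meromorphically to all $w$, and the continuations satisfy~\eqref{eq_connection}.

In particular, \eqref{eq_connection} holds for the full sums on any part of the annulus $|q|<|t/x|<|q^{-N\theta}|$ where their power series converge absolutely.
\end{Theorem}

\begin{proof}
Let $\alpha$ and $\beta$ be the fixed states of weights $\sigma$ and $\rho$, let $\gamma$ be the state between them, and put $z=t/x$. In~\eqref{eq_states}, everything except the two displayed vertices and the edge $\gamma$ is common to all the blocks and can be dropped. Until the last step we assume
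\begin{equation}\label{eq_generic}
|q|<|z|<|q^{-N\theta}|,\qquad \xi\notin\Lambda,\qquad \sigma^{(k)}-\eta-\rho^{(k')}\notin\Lambda\quad\text{for all }k,k'.
\end{equation}

\smallskip\noindent\emph{Step 1: the two summands.}
Put $K=(q^{N\theta}t)^{E_\alpha}t^{-E_\beta}\pair\alpha\beta_\eta$ and
\[
L(u)=q^{E_\alpha}(q^{N\theta}z)^{u+\theta-d}\,\frac{\sP_\alpha(u+\eta)}{\sP_\beta(u)},\qquad
M(u)=q^{E_\beta}(z/q)^{u-d}\,\frac{\sH_\beta(u)}{\sH_\alpha(u+\eta)}.
\]
On the left of~\eqref{eq_connection}, Lemma~\ref{lem_degenerate} says that $\gamma$ is labelled by a hole $u+\eta$ on the $i$-th line of $\alpha$. It has $H_\gamma=(H_\alpha-1/N)\setminus\{u+\theta\}$, and so
\[
E_\gamma=E_\alpha+u+\theta-d,\qquad
\frac{\pair\alpha\gamma'}{\pair\gamma\gamma_0}=\sP_\alpha(u+\eta),\qquad
\pair\gamma\beta_\theta=\frac{\pair\alpha\beta_\eta}{\sP_\beta(u)}.
\]
With the powers $(qx)^{E_\alpha}x^{-E_\gamma}(q^{N\theta}t)^{E_\gamma}t^{-E_\beta}$, the term of $\gamma$ is $KL(u)$.

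In the $j$-th block on the right, $\gamma$ is labelled by a particle $u$ on the $j$-th line of $\beta$. It has $P_\gamma-1/N=P_\beta\setminus\{u\}$, and so
\[
E_\gamma=E_\beta+d-u,\qquad
\frac{\pair\gamma\beta'}{\pair\gamma\gamma_0}=\sH_\beta(u),\qquad
\pair\alpha\gamma_\theta=\frac{\pair\alpha\beta_\eta}{\sH_\alpha(u+\eta)}.
\]
With the powers $(q^{N\theta}t)^{E_\alpha}t^{-E_\gamma}(qx)^{E_\gamma}x^{-E_\beta}$, the term of $\gamma$ is $KM(u)$.

Since $L(u)=0$ for $u+\eta\in P_\alpha$ and $M(u)=0$ for $u\in H_\beta$, both sums may be extended over whole lines. Thus we must show that
\begin{equation}\label{eq_goal}
\sum_{u\in\sigma^{(i)}-\eta+\Z}L(u)=e\sum_{j=1}^N\B_{j,i}\sum_{u\in\rho^{(j)}+\Z}M(u),
\qquad e=q^{N\theta^2/2-\theta/2}z^\theta .
\end{equation}

\smallskip\noindent\emph{Step 2: their quotient.}
Lemma~\ref{lem_theta} gives
\begin{equation}\label{eq_quotient}
\frac{L(u)}{M(u)}=e\prod_k\frac{\vartheta(u+\eta-\sigma^{(k)})}{\vartheta(u-\rho^{(k)})}.
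\end{equation}
Indeed, the exponent of $q$ is $-N\eta u-N\eta(\eta-1)/2+N\theta(u+\theta-d)+u-d$. This equals $N\theta^2/2-\theta/2$, because $N\eta=N\theta+1$ and $\eta-1=\theta-2d$.

\smallskip\noindent\emph{Step 3: residues.}
By~\eqref{eq_quotient}, we can define one function in two ways:
\begin{align*}
\Psi(u)&=L(u)\,\frac{\vartheta(u+\eta-\sigma^{(i)}-\xi)}{\vartheta(u+\eta-\sigma^{(i)})}\\
&=e\,M(u)\,\frac{\vartheta(u+\eta-\sigma^{(i)}-\xi)\prod_{k\ne i}\vartheta(u+\eta-\sigma^{(k)})}{\prod_k\vartheta(u-\rho^{(k)})}.
\end{align*}
Both theta quotients have period $1$. Since $L(u+\omega)=q^{\omega\xi}L(u)$, the function $\Psi$ has period $\omega$. By the first expression, its poles on the cylinder $\C/\omega\Z$ are simple and lie on the lines in~\eqref{eq_goal}. The first expression gives the residue at $u\in\sigma^{(i)}-\eta+\Z$, and the second gives the residue at $u\in\rho^{(j)}+\Z$. They are, respectively,
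\[
-\frac{\vartheta(\xi)}{\vartheta'(0)}L(u)\qquad\text{and}\qquad\frac{\vartheta(\xi)}{\vartheta'(0)}\,e\,\B_{j,i}M(u).
\]
Let $S_n$ be the circle $u_0+n+[0,1]\omega$ on the cylinder, with $u_0$ generic. As $n\to+\infty$, the products $\sP$ tend uniformly to $1$ on $S_n$, and the products $\sH$ tend uniformly to $1$ on $S_{-n}$. Hence $\Psi=O(|q^{N\theta}z|^n)$ on $S_n$ and $\Psi=O(|q/z|^n)$ on $S_{-n}$. Both bounds tend to $0$, so the residues sum to zero. This is~\eqref{eq_goal}.

\smallskip\noindent\emph{Step 4: removing~\eqref{eq_generic}.}
Each term of~\eqref{eq_states} is entire in $(\theta,w)$. For $u=\sigma^{(i)}-\eta+n$ with $n$ large, $KL(u)$ is an entire factor independent of $n$ times $q^{\xi n}f(q^n)$. Here $f(y)=\sum_kf_ky^k$ is holomorphic near $y=0$ and depends holomorphically on $\theta$. So the left series converges for $|q^\xi|<1$. For $n_0$ large, locally uniformly in $\theta$, the formula
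\[
\sum_{n\ge n_0}q^{\xi n}f(q^n)=\sum_{k\ge0}\frac{f_k\,q^{(\xi+k)n_0}}{1-q^{\xi+k}}
\]
continues it meromorphically, with poles only where $\xi\in\Lambda$. The same holds for the series on the right, with $1-w$ in place of $\xi$. Thus both sides of~\eqref{eq_connection} are holomorphic on the connected set $\{(\theta,w)\mid w,\xi\notin\Lambda\}$. They agree on the nonempty open set~\eqref{eq_generic}, hence everywhere.
\end{proof}

\section{CFT construction}\label{S3}

\subsection{Fourier transforms}

Fix $m\ge1$, numbers $\theta_1,\dots,\theta_{m+1}\in\C$, weights $\sigma_0=\theta_\infty,\sigma_1,\dots,\sigma_m,\sigma_{m+1}=\theta_0$, and $s_{k,j}\in\C^\times$ for $1\le k\le m$, $1\le j\le N$. For $t=(t_1,\dots,t_{m+1})$ put
\begin{gather*}
\kappa_k=\theta_1+\dots+\theta_k,\qquad a_k=q^{-N\kappa_{k-1}}t_k,\qquad b_k=q^{-N\kappa_k}t_k,\\
\tilde x=q^{N\kappa_{m+1}}x,\qquad \tilde t_k=q^{N\kappa_{m+1}}b_k .
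\end{gather*}
We write $s_k^{\nu}=\prod_js_{k,j}^{\nu^{(j)}}$ for $\nu\in R$, with $s_0^\nu=s_{m+1}^\nu=1$, and $s^n=\prod_ks_k^{n_k}$ for $n\in R^m$. For $0\le k\le m+1$ define an $N\times N$ matrix by
\begin{multline}\label{eq_Y}
Y^{(k)}_{i,j}(x,t)=\frac{x^{-\kappa_k}}{\tau^{(k)}_i(t)}\sum_{n\in R^m}s^ns_k^{h_j-h_N}\\
\times\block{\theta_1,\dots,\theta_k,\frac1N,\theta_{k+1},\dots,\theta_{m+1}}
{\rho_0,\dots,\rho_k,\rho_k+h_j,(\sigma_\ell+n_\ell)_{\ell=k+1}^{m+1}}
{(\tilde t_\ell)_{\ell\le k},\tilde x,(\tilde t_\ell)_{\ell>k}}.
\end{multline}
Here $n_{m+1}=0$,
\[
\rho_0=\theta_\infty-h_i,\qquad \rho_\ell=\sigma_\ell-h_N+n_\ell\quad(1\le\ell\le m),\qquad \rho_{m+1}=\theta_0-h_j,
\]
and
\begin{equation}\label{eq_tau}
\tau_i^{(k)}(t)=\tau_i^{(k-1)}(t)\,q^{N\theta_k^2/2+\theta_k/2+N\theta_k\kappa_{k-1}}t_k^{-\theta_k},
\end{equation}
with $\tau_i^{(0)}$ chosen below. These are the matrices denoted by $Y^{(k,k+1)}$ in~\cite{Nagoya}.

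By~\eqref{eq_states} and Lemma~\ref{lem_degenerate}, each term of the block in~\eqref{eq_Y} depends on $x$ through $x^{-p}$, where $p\in\sigma_k^{(j)}+\Z$ is the removed particle. Hence
\[
Y^{(k)}(x,t)=\widehat Y^{(k)}(x,t)\diag\big(x^{-\sigma_k^{(j)}-\kappa_k}\big)_{j=1}^N
\]
with a Laurent series $\widehat Y^{(k)}$ in $x$. For $k=0$ the state left of the degenerate vertex has empty partitions, so $p\in\theta_\infty^{(j)}+1-\delta_{ij}+\Z_{\ge0}$. For $k=m+1$ the state on its right has empty partitions, so $p\in\theta_0^{(j)}-\Z_{\ge0}$. Let $\tau_i^{(0)}(t)$ be the coefficient of $x^{-\theta_\infty^{(i)}}$ in the sum~\eqref{eq_Y} for $k=0$, $j=i$. Then
\begin{equation}\label{eq_asymptotics}
\widehat Y^{(0)}=I+O(x^{-1}),\qquad \widehat Y^{(m+1)}=G(t)+O(x),
\end{equation}
where the second formula defines $G(t)$.

With the conventions $a_0=b_0=\infty$ and $a_{m+2}=b_{m+2}=0$, let
\[
D_k=\big\{x\;\big|\;|a_{k+1}|<|x|<|b_k/q|\big\}.
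\]
We call $t$ \emph{admissible} if the following convergence assumption of~\cite{Nagoya} holds at $t$. For each $k$ and $x\in D_k$, the power series in the blocks of~\eqref{eq_Y} converge absolutely; the sum over $n$ converges absolutely and locally uniformly in $x$; and no $\tau_i^{(0)}(t)$ vanishes. Then $\widehat Y^{(k)}$ is holomorphic in $D_k$. In view of~\eqref{eq_asymptotics}, an annulus with radius $0$ or $\infty$ will from now on include that point.

\begin{Lemma}\label{lem_Y}
Let $t$ be admissible and $1\le k\le m+1$. On $D_{k-1}\cap D_k$ we have
\begin{equation}\label{eq_YC}
Y^{(k-1)}=Y^{(k)}C_k,\qquad
C_k=\B[\theta_k;\sigma_{k-1}-h_N,\sigma_k\,|\,w_k]\diag\big(s_{k-1}^{h_j-h_N}\big)_{j=1}^N,
\end{equation}
where $q^{w_k}=b_k/x$. The matrix $C_k$ is invariant under $T_{q,x}$ and all $T_{q,t_i}$, and
\begin{equation}\label{eq_detC}
\det C_k=c_k\,x^{N\theta_k}\frac{\Theta_q(b_k/x)}{\Theta_q(a_k/x)}
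\end{equation}
with $c_k$ independent of $x$.
\end{Lemma}

\begin{proof}
On $D_{k-1}\cap D_k$ we have $|q|<|b_k/x|<|q^{-N\theta_k}|$, and $\tilde t_k/\tilde x=b_k/x$. So Theorem~\ref{thm_connection} lets us exchange $\tilde x$ and $\tilde t_k$ in each block of $Y^{(k-1)}_{i,j}$. The result is a sum over $l$ of blocks with consecutive weights $\rho_{k-1}$, $\sigma_k+n_k-h_l$, $\sigma_k+n_k$. By Lemma~\ref{lem_B}, the $l$-th coefficient is $\B_{l,j}[\theta_k;\sigma_{k-1}-h_N,\sigma_k\,|\,w_k]$, whatever $n$ and $i$ are. If $k\le m$, replace $n_k$ by $n_k+h_l-h_N$ in the $l$-th sum. This gives the sum in $Y^{(k)}_{i,l}$, with its factor $s_k^{h_l-h_N}$. If $k=m+1$, no shift is needed. The scalar factors agree by~\eqref{eq_tau}. The remaining statements follow from Lemma~\ref{lem_B}.
\end{proof}

\subsection{Lax form}

\begin{Theorem}[{\cite[Theorem~3.1]{Nagoya}}]\label{thm_Lax}
Let $t$ be admissible, and suppose that
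\begin{gather*}
1<|q^{-N\theta_k}|<1/|q|\quad(1\le k\le m+1),\\
|q^{-N(\theta_i+\dots+\theta_{k+1})}t_{k+1}|<|t_i|\quad(1\le i\le k\le m).
\end{gather*}
Then $Y^{(0)},\dots,Y^{(m+1)}$ are fundamental solutions of one system $T_{q,x}Y=A(x,t)Y$, where
\begin{gather*}
A(x,t)=\frac{A_{m+1}x^{m+1}+\sum_{k=0}^mA_k(t)x^k}{\prod_{k=1}^{m+1}(x-a_k/q)},\qquad
\det A(x,t)=\prod_{k=1}^{m+1}\frac{x-b_k/q}{x-a_k/q},\\
A_{m+1}=\diag\big(q^{-\theta_\infty^{(j)}}\big),\qquad
A_0(t)=q^{-\kappa_{m+1}}\prod_{k=1}^{m+1}\Big({-}\frac{a_k}q\Big)\,G(t)\diag\big(q^{-\theta_0^{(j)}}\big)G(t)^{-1}.
\end{gather*}
For each $i$ such that the series are also admissible at $T_{q,t_i}t$, they satisfy $T_{q,t_i}Y=B_i(x,t)Y$, where
\[
B_i(x,t)=\frac{xI+B_{i,0}(t)}{x-b_i},\qquad \det B_i(x,t)=\frac{x-a_i}{x-b_i}.
\]
\end{Theorem}

\begin{proof}
The inequalities say that
\begin{equation}\label{eq_order}
|b_1|>|a_1|>|b_2|>|a_2|>\dots>|b_{m+1}|>|a_{m+1}|,\qquad |b_k|<|a_k/q|.
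\end{equation}
Hence the annuli $\Omega_k=\{|b_{k+1}|<|x|<|a_k/q|\}\subset D_k$ have decreasing radii, consecutive ones overlap, and together they cover $\mathbb P^1$.

\smallskip\noindent\emph{Determinants.}
Put
\[
\varphi_k(x)=\prod_{\ell\le k}\frac{(qx/a_\ell;q)_\infty}{(qx/b_\ell;q)_\infty}\prod_{\ell>k}\frac{(b_\ell/x;q)_\infty}{(a_\ell/x;q)_\infty},
\]
with $\ell$ running from $1$ to $m+1$. By~\eqref{eq_order}, $\varphi_k$ is holomorphic in $D_k$. Its only zeros there are simple zeros at $a_k/q$ (if $k\ge1$) and $b_{k+1}$ (if $k\le m$), and these lie outside $\Omega_k$. Since $\varphi_{k-1}/\varphi_k=\Theta_q(b_k/x)/\Theta_q(a_k/x)$, Lemma~\ref{lem_Y} shows that the functions $c_1\cdots c_k\det\widehat Y^{(k)}/\varphi_k$ on the $\Omega_k$ glue to a holomorphic function on $\mathbb P^1$. Its value at $\infty$ is $1$. Therefore no $c_k$ vanishes, and
\begin{equation}\label{eq_detY}
\det\widehat Y^{(k)}=\varphi_k/(c_1\cdots c_k).
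\end{equation}
In particular $G(t)$ is invertible. The matrix $(\widehat Y^{(k)})^{-1}$ is holomorphic in $D_k$ apart from simple poles at $a_k/q$ and $b_{k+1}$. Moreover, \eqref{eq_YC} continues each $Y^{(k)}$ meromorphically to the universal cover of $\C^\times$.

\smallskip\noindent\emph{The matrix $A$.}
Since the $C_k$ are invariant under $T_{q,x}$, the matrix
\[
A=T_{q,x}\big(Y^{(k)}\big)\big(Y^{(k)}\big)^{-1}
=\widehat Y^{(k)}(qx)\diag\big(q^{-\sigma_k^{(j)}-\kappa_k}\big)\widehat Y^{(k)}(x)^{-1}
\]
does not depend on $k$. On the annulus $|a_{k+1}/q|<|x|\le|a_k/q|$, both $x$ and $qx$ lie in $D_k$, and $x\ne b_{k+1}$. So $A$ is single-valued there and has at most a simple pole, at $a_k/q$. These annuli cover $\mathbb P^1$, so $A$ is rational of the stated form. The values $A(\infty)$ and $A(0)$ follow from~\eqref{eq_asymptotics} and give $A_{m+1}$ and $A_0$. By~\eqref{eq_detY}, $\det A=\varphi_0(qx)/\varphi_0(x)$, which is the stated product.

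\smallskip\noindent\emph{The matrices $B_i$.}
Let $t'=T_{q,t_i}t$, with annuli $D'_k$. Then $D'_k\supset D_k$ for $k\ne i$, and $D'_i=\{|a_{i+1}|<|x|<|b_i|\}$. Each $D'_{k-1}\cap D'_k$ contains $|a_k|<|x|<|b_k|$, so~\eqref{eq_YC} links the matrices at $t'$ by the same $C_k$. Hence
\[
B_i=\widehat Y^{(k)}(x,t')\,\widehat Y^{(k)}(x,t)^{-1}
\]
does not depend on $k$. It is holomorphic on $\Omega_k$ for $k\ne i$, and on $|b_{i+1}|<|x|<|b_i|$. This leaves only the circle $|x|=|b_i|$, which lies in $D_{i-1}$. There the formula with $k=i-1$ shows that both $B_i$ and $\det B_i$ have at most a simple pole, at $b_i$. Since $B_i(\infty)=I$, the matrix $B_i$ has the stated form.

It remains to show that $\det B_i$ vanishes at $a_i$. This point lies in $D'_{i-1}\cap D'_i$, and it is a pole of $\det C_i$ by~\eqref{eq_detC}. So~\eqref{eq_YC} at $t'$ forces $\det\widehat Y^{(i)}(a_i,t')=0$. On the other hand, $\det\widehat Y^{(i)}(a_i,t)\ne0$ because $a_i\in\Omega_i$.
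\end{proof}

\begin{Remark}
Admissibility enters the last proof only through the holomorphy of $\widehat Y^{(k)}$ in $D_k$ and the relations~\eqref{eq_asymptotics} and~\eqref{eq_YC}. These relations persist under analytic continuation in $t$. So the theorem also holds at points where the $\widehat Y^{(k)}$ are defined only as holomorphic continuations of the series.
\end{Remark}

\end{document}
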